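\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sh}{\leqslant_{\mathrm{sh}}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ri}{ri}

\begin{document}
\title[Subharmonic order projections]{Wasserstein Projections in Subharmonic Order: Attainment, Regularity and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

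\begin{abstract}
We study the quadratic Wasserstein projections in subharmonic order introduced by Kim and Ruan. For arbitrary $\mu,\nu\in P_2(\R^d)$, every forward projection is mapped onto $\nu$ by the gradient of one convex function with Laplacian at most $d$. This map is $d$-Lipschitz, and the constant is sharp. We determine exactly the measures $\nu$ whose forward projection is unique for every $\mu$. They include all measures, however singular, that are not carried by a hyperplane. For the backward projection, we show that the additional hypothesis in the dual attainment theorem of Kim and Ruan is automatic for exponentially integrable densities, and that attainment can fail for densities in any $L^p$, $p<\infty$. Their description of the optimal map as a Laplacian contraction holds nevertheless without that hypothesis. We also prove a volume estimate for the backward map, and characterize the pairs for which either projection is the vertex of its cone.
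\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stochastic order compares probability measures by testing them against a cone of functions, and it usually corresponds to a class of couplings. Convex test functions correspond to martingales \cite{St}. Subharmonic test functions correspond to stopped Brownian motions \cite{Ro,GKL}. For $\mu,\eta\in P_2=P_2(\R^d)$ we write $\mu\sh\eta$ if
\begin{equation}\label{order}
\int\psi\,d\mu\leqslant\int\psi\,d\eta
\end{equation}
for all Lipschitz subharmonic $\psi$ on $\R^d$. For measures on a bounded convex open set this is the order used in \cite{KR}, see Remark \ref{inside}.

When two measures are not ordered, one can move either of them as little as possible until they are. With $\T_2=\mathcal W_2^2$, this gives the problems
\begin{equation}\label{problems}
\T^b=\min_{\bar\mu\sh\nu}\T_2(\mu,\bar\mu),\qquad
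\T^f=\min_{\mu\sh\bar\nu}\T_2(\bar\nu,\nu).
\end{equation}
Their minimizers in $P_2$ are the \emph{backward} and \emph{forward projections}.

The corresponding problems in convex order are well understood \cite{ACJ,GJ,KR}. A single $1$-Lipschitz gradient map sends $\mu$ to $\bar\mu$ and $\bar\nu$ to $\nu$, see also \cite{GLS,Go}. Dual attainment is known for more general costs \cite{Pr,Ru}. The backward projection is always unique. The forward projection is unique if $d=1$ or $\nu$ is absolutely continuous, but not in general \cite{AJ}.

The subharmonic case was treated by Kim and Ruan \cite[Theorem 3]{KR} on bounded domains, and we know of no later improvement. They describe the optimal maps as \emph{Laplacian contractions} and \emph{expansions}, that is, as gradients of $\phi^*$ with $\Delta\phi\geqslant d$ and $\Delta\phi\leqslant d$ respectively. Maps and uniqueness rest on absolute continuity of the projected measure. Their backward results are also conditional. Besides a positive lower bound on the density of $\nu$, they assume that the limit $\psi_0$ of a dual maximizing sequence satisfies
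\begin{equation}\label{extra}
\int\psi_0\,d\bar\mu\leqslant\int\psi_0\,d\nu ,
\end{equation}
see \cite[Theorems 10.1 and 11.5]{KR}. They ask when $\bar\mu=\nu$, and when $\bar\nu=\mu$.

We begin with the backward projection. The following condition on $\nu$ allows unbounded domains:
\begin{equation}\label{H}
\begin{gathered}
\nu=\rho\,dy\text{ is carried by an open convex set }Y,\\
\text{and }\rho\text{ is bounded away from zero on compact subsets of }Y.
\end{gathered}
\end{equation}

\begin{main}\label{main1}
Let $\mu,\nu\in P_2$.
\begin{enumerate}
\item Assume \eqref{H}. If $Y$ is bounded, and $\rho\geqslant c$ and $e^{c\rho}\in L^1(Y)$ for some $c>0$, then the backward dual value is attained (Theorem \ref{att}). For $d\geqslant2$ and any $p<\infty$, this is false with $\rho\in L^p$ in place of $e^{c\rho}\in L^1$, even on a ball (Theorem \ref{counter}).
\item Assume only \eqref{H}. If $\mu$ is absolutely continuous, it is mapped to its backward projection by a Laplacian contraction (Theorem \ref{contraction}, which also treats singular $\mu$). For any $\mu$, the measure $\nu$ is a backward projection if and only if the Brenier potential from $\nu$ to $\mu$ has Laplacian at least $d$ in $Y$ (Theorem \ref{vertex}).
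\item Let $\mu$ be absolutely continuous and $\nu$ arbitrary. There is a Borel set $E$ such that $\bar\mu\leqslant\nu$ outside $E$, and the optimal map does not increase the density of the mass it sends into $E$ (Theorem \ref{volume}). In particular $\|\bar\mu\|_\infty\leqslant\max\{\|\mu\|_\infty,\|\nu\|_\infty\}$.
\end{enumerate}
\end{main}

So \eqref{extra} cannot be removed from the attainment theorem, but it can be removed from the characterization. Item (3) is a backward counterpart of the volume property that \cite{KR} obtained for the forward projection only. We do not locate the exact threshold between the two integrability conditions in item (1).

For the forward projection no condition on the measures is needed. Put
\[
\LL=\{\Phi:\R^d\to\R\ \text{convex}:\ \Delta\Phi\leqslant d\ \text{in distributions}\}.
\]
The Hessian of $\Phi\in\LL$ is nonnegative with trace at most $d$. Hence $\nabla\Phi$ is $d$-Lipschitz and $\det D^2\Phi\leqslant1$ almost everywhere.

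\begin{main}\label{main2}
Let $\mu,\nu\in P_2$ be arbitrary.
\begin{enumerate}
\item Forward duality holds, and the dual value is attained at $|x|^2-2\Phi$ for some $\Phi\in\LL$ (Theorem \ref{fdual}).
\item Every forward projection satisfies $(\nabla\Phi)_\#\bar\nu=\nu$. There are a Brownian motion $W$ with $W_0\sim\mu$ and an integrable stopping time $\tau$ with $W_\tau\sim\bar\nu$, and $\nabla\Phi(W_{t\wedge\tau})$ is a martingale with terminal law $\nu$ (Theorem \ref{fchar}).
\item The forward projection is $\mu$ if and only if $\nu=(\nabla\Psi)_\#\mu$ for some $\Psi\in\LL$ (Theorem \ref{fchar}).
\end{enumerate}
\end{main}

This is the Brownian analogue of the Brenier--Strassen theorem of Gozlan and Juillet \cite{GJ}, in the same generality. Taking $\mu$ Gaussian in item (3) shows that every member of $\LL$ occurs, so the regularity and the constant $d$ are optimal. De Philippis and Shenfeld \cite{DS} proved that the Brenier potential from $e^{-V_0}$ to $e^{-V_1}$ belongs to $\LL$ when $\Delta V_0\leqslant d$ and $D^2V_1\geqslant I$; see also \cite{GS}. Item (3) identifies their estimate as a projection property, as \cite{GJ} did for Caffarelli's contraction theorem.

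Our last result settles uniqueness. Let $K_\nu$ be the closed convex hull of the support of $\nu$, and $\ri K_\nu$ its relative interior.

\begin{main}\label{main3}
For $\nu\in P_2$ the following are equivalent.
\begin{enumerate}
\item The forward projection of $\nu$ is unique for every $\mu\in P_2$.
\item $\dim K_\nu\in\{0,d\}$, or $\nu(\ri K_\nu)=0$.
\end{enumerate}
In particular, uniqueness holds whenever $\nu$ is not carried by a hyperplane.
\end{main}

This covers every finitely supported $\nu$ whose atoms affinely span $\R^d$. For such $\nu$ there is usually no map from $\nu$ to $\bar\nu$, so the usual uniqueness argument is unavailable. We use instead a rigidity property (Proposition \ref{rigid}): at a point from which the Brownian motion is allowed to move, $\Phi$ can be affine along a segment only if it is affine along every line parallel to that segment.

Theorems \ref{main2} and \ref{main3} concern the forward problem on all of $\R^d$, whereas \cite{KR} confines $\bar\nu$ to a bounded domain. Confinement can destroy the map from $\bar\nu$ to $\nu$ (Example \ref{wall}). When our projection is unique, the confined projections converge to it as the domain grows (Corollary \ref{stable}).

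\medskip
\noindent\textbf{Notation.}

$m_2(\eta)$: the second moment $\int|x|^2d\eta$.

$\Pi(\mu,\nu)$: the couplings of $\mu$ and $\nu$.

$B_r(y)$, $B_r$: open balls centered at $y$ and at $0$.

$\LL_K$: the functions $\Phi\in\LL$ with $\nabla\Phi(\R^d)\subset K$.

$\PP_x$, $\E_x$: law and expectation of standard Brownian motion started at $x$.

$\zeta_r$: the first time at which $|W_t-W_0|=r$.

\section{Subharmonic order projections}

\subsection{Embeddings}

\begin{definition}
An \emph{embedding} of $(\mu,\eta)$, where $\mu,\eta\in P_2$, consists of a Brownian motion $W$ and a stopping time $\tau$, in a filtration $(\F_t)$ satisfying the usual conditions, such that $W_0\sim\mu$, $W_\tau\sim\eta$ and $\E\tau<\infty$.
\end{definition}

For an embedding, $d\,\E\tau=m_2(\eta)-m_2(\mu)$, and $\sup_{t\leqslant\tau}|W_t|\in L^2$ by Doob's inequality. We freely enlarge $\F_0$ by independent random variables. The next lemma is a version of classical results \cite{Ro,GKL}. It is proved in the appendix.

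\begin{lemma}\label{embed}
For $\mu,\eta\in P_2$ the following are equivalent.

(a) $\mu\sh\eta$.

(b) $\eta-\mu=\frac12\Delta u$ for a finite nonnegative measure $u$.

(c) $(\mu,\eta)$ has an embedding.

(d) \eqref{order} holds for all continuous subharmonic $\psi$ with $|\psi|\leqslant C(1+|x|^2)$.
\end{lemma}

\begin{remark}\label{inside}
Suppose that $\eta$ is carried by an open convex set $Y$, and let $\theta$ be the exit time from $Y$. Then $W_{\theta\wedge\tau}=\E[W_\tau\mid\F_{\theta\wedge\tau}]\in Y$, so $\tau<\theta$. Therefore $\mu(Y)=1$, and \eqref{order} holds for all bounded continuous subharmonic functions on $Y$. For bounded $Y$ our order thus agrees with that of \cite{KR}.
\end{remark}

Since the test functions are Lipschitz, the order is preserved under weak convergence with bounded second moments. Minimizing sequences in \eqref{problems} have bounded second moments, so both minima are attained.

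We shall twice use the following fact. Call a probability measure \emph{$\eta$-dominated} if it is bounded by a multiple of $\eta$.

\begin{lemma}\label{bary}
Each point of $\ri K_\eta$ is the barycenter of an $\eta$-dominated measure.
\end{lemma}

\begin{proof}
These barycenters form a convex subset of $K_\eta$. Restricting $\eta$ to small balls shows that its closure contains the support, and so equals $K_\eta$. A convex set contains the relative interior of its closure.
\end{proof}

\subsection{The backward duality}

Let $Y$ be an open convex set with $\nu(Y)=1$, possibly $\R^d$. To a function $\psi$ on $Y$ we associate
\[
\phi(y)=\tfrac12(|y|^2+\psi(y)),\qquad
\phi^*(x)=\sup_{y\in Y}\{x\cdot y-\phi(y)\},
\]
\[
R_\psi(x,y)=\phi^*(x)+\phi(y)-x\cdot y\geqslant0 .
\]
Subscripts on $\psi$ carry over to $\phi$. With $Q_2\psi(x)=\inf_Y\{\psi(y)+|x-y|^2\}=|x|^2-2\phi^*(x)$, the dual functional is
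\[
\D(\psi)=\int Q_2\psi\,d\mu-\int\psi\,d\nu .
\]

\begin{definition}
A subharmonic function $\psi$ on $Y$ is \emph{admissible} if $\psi\geqslant-C(1+|y|^2)$, $\psi\in L^1(\nu)$, and $\int\psi\,d\eta\leqslant\int\psi\,d\nu$ for all $\eta\sh\nu$. The backward dual value is \emph{attained} if $\D(\psi)=\T^b$ for an admissible $\psi$.
\end{definition}

Let $\bar\mu$ be a backward projection and $\pi\in\Pi(\mu,\bar\mu)$ an optimal plan. For admissible $\psi$,
\begin{equation}\label{bgap}
\T^b-\D(\psi)=2\int R_\psi\,d\pi+\int\psi\,d(\nu-\bar\mu),
\end{equation}
and both terms on the right are nonnegative. Without the last condition in the definition, $\D(\psi)$ can exceed $\T^b$, as it does in the example of Theorem \ref{counter}.

The duality theorem \cite[Theorem 4.3]{KR}, with $k=1$, states that for $Y=\R^d$ the supremum of $\D$ over Lipschitz subharmonic functions equals $\T^b$. Restricting these functions to a smaller $Y$ can only increase $\D$. By \eqref{bgap}, the supremum is therefore $\T^b$ for every $Y$.

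\begin{lemma}\label{maxseq}
There are Lipschitz subharmonic functions $\psi_n$ on $\R^d$ with $\D(\psi_n)\to\T^b$ and the following properties.

(i) The sequences $\phi_n$ and $\phi_n^*$ each have a common affine minorant. They are bounded in $L^1(\nu)$ and $L^1(\mu)$ respectively.

(ii) For all $\bar\mu,\pi$ as above, every embedding $(W,\tau)$ of $(\bar\mu,\nu)$, every stopping time $\theta\leqslant\tau$ and every $F\in\F_0$,
\[
\int R_{\psi_n}d\pi\to0,\qquad
\E\big[1_F(\psi_n(W_\theta)-\psi_n(W_0))\big]\to0 .
\]
\end{lemma}

\begin{proof}
Let $a,b$ be the barycenters of $\mu,\nu$. Add constants to a maximizing sequence so that $\phi_n^*(a)=0$. Then $\phi_n(y)\geqslant a\cdot y$ on $Y$, and $\int\phi_n^*d\mu\geqslant0$ by Jensen's inequality. The sum $\int\phi_n^*d\mu+\int\phi_nd\nu$ converges, so both terms are bounded. Also $\phi_n^*(x)\geqslant x\cdot b-\int\phi_nd\nu$. This proves (i).

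Since $\psi_n(W)$ is a submartingale, the expectation in (ii) lies between $0$ and $\int\psi_n\,d(\nu-\bar\mu)$. So (ii) follows from \eqref{bgap}.
\end{proof}

\section{Dual attainment}

\subsection{Backward projection}

\begin{lemma}\label{limit}
Assume \eqref{H}. Along a subsequence, the functions of Lemma \ref{maxseq} are locally uniformly bounded in $Y$ and converge almost everywhere to a locally bounded subharmonic function $\psi$. Moreover $\limsup\psi_n\leqslant\psi$ everywhere in $Y$, $\phi$ has an affine minorant, $\phi\in L^1(\nu)$, $\phi^*\in L^1(\mu)$, and $\D(\psi)\geqslant\T^b$.
\end{lemma}

\begin{proof}
By \eqref{H}, $\psi_n$ is bounded in $L^1_{\rm loc}(Y)$. The sub-mean value inequality and the affine minorant give local uniform bounds. A locally bounded sequence of subharmonic functions has a subsequence converging in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function, which dominates its upper limit \cite[Theorem 4.1.9]{Ho}.

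Since $\phi$ is upper semicontinuous, the supremum defining $\phi^*$ is an essential supremum. Hence $\phi^*\leqslant\liminf\phi_n^*$. The remaining assertions follow from Fatou's lemma.
\end{proof}

It remains to decide whether $\psi$ is admissible. This is a weighted approximation problem for subharmonic functions, of a type familiar from quadrature domains \cite{Sa}.

\begin{theorem}\label{att}
Assume \eqref{H} with $Y$ bounded, $\rho\geqslant c$ and $e^{c\rho}\in L^1(Y)$ for some $c>0$. Then every subharmonic $\psi\in L^1(\nu)$ which is bounded below is admissible. Consequently the backward dual value is attained for every $\mu\in P_2$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, Lemma \ref{limit} and \eqref{bgap}. For the first we may assume $\psi\geqslant0$. Note that $\psi\in L^1(Y)$.

\textbf{1}. Fix a closed ball $B\subset Y$. For $h=2^{-n}$, $n\geqslant1$, put
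\[
\psi^{(n)}(y)=\fint_B\psi((1-h)y+hz)\,dz .
\]
This function is continuous and subharmonic on $Y$, and $0\leqslant\psi^{(n)}\leqslant C2^{nd}$. By upper semicontinuity and the sub-mean value inequality, every point is a Lebesgue point of $\psi$. So $\psi^{(n)}\to\psi$ everywhere in $Y$.

\textbf{2}. Let $g_n=(\psi^{(n)}-\psi)^+$ and $e_n=\int_Yg_n\,dy$. We claim that $\sum e_n<\infty$. Let $s$ be the distance to $\partial Y$. The Riesz decomposition gives the interior estimate $r\|\nabla\psi\|_{L^1(B_r(y))}\leqslant C\|\psi\|_{L^1(B_{2r}(y))}$. By a Whitney covering,
\[
\int_Ys\,|\nabla\psi|\leqslant C\int_Y\psi .
\]
Since $s$ is concave and $1$-Lipschitz, there is $\delta>0$ such that
\[
(1-t)s(y)+\delta t\leqslant s((1-t)y+tz)\leqslant s(y)+Ct
\qquad(z\in B,\ 0\leqslant t\leqslant\tfrac12).
\]
On $\{s\leqslant h\}$ we use $g_n\leqslant\psi^{(n)}$. On $\{s>h\}$ we integrate $\nabla\psi$ along segments. This gives
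\[
e_n\leqslant C\int_{\{\delta h\leqslant s\leqslant Ch\}}\psi+Ch\int_{\{s>h/2\}}|\nabla\psi| .
\]
Summing over dyadic $h$ proves the claim. In particular $\liminf ne_n=0$.

\textbf{3}. For any $M$,
\[
\int g_n\,d\nu\leqslant Mne_n+C2^{nd}\int_{\{\rho>Mn\}}\rho\,dy .
\]
For large $M$ the last term tends to zero, because $e^{c\rho}\in L^1(Y)$. If $\eta\sh\nu$, Fatou's lemma and Remark \ref{inside} now give
\[
\int\psi\,d\eta\leqslant\liminf\int\psi^{(n)}d\eta\leqslant\liminf\int\psi^{(n)}d\nu\leqslant\int\psi\,d\nu .\qedhere
\]
\end{proof}

An example of Z.-Q.~Chen, recorded in \cite[Remark 10.2]{KR}, shows that a Poisson kernel can violate the submartingale inequality. We use the same phenomenon at the vertex of a cone. The aperture controls the integrability of $\rho$, and $\mu$ is chosen so that no other function can serve as a dual solution.

\begin{theorem}\label{counter}
Let $d\geqslant2$ and $1\leqslant p<\infty$. There are a ball $Y$, a probability density $\rho\in L^p(Y)$ bounded away from zero, and a measure $\mu$ with bounded compactly supported density, with the following property. If admissible functions $\psi_n$ satisfy $\D(\psi_n)\to\T^b$ and converge in $L^1_{\rm loc}(Y)$ to a subharmonic function $\psi$, then
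\[
\int\psi\,d(\nu-\bar\mu)<0 .
\]
In particular \eqref{extra} fails, and the backward dual value is not attained.
\end{theorem}

\begin{proof}
\textbf{1}. Let $Y=B_1(e_1)$ and $r=|y|$. Choose $\alpha\in(1,2)$ with $(4-2\alpha)p<d$. Let $\Gamma$ be the open circular cone with vertex $0$ and axis $e_1$ whose spherical cap has first Dirichlet eigenvalue $\alpha(\alpha+d-2)$. Let $\omega>0$ be the eigenfunction. The functions
\[
h=r^\alpha\omega,\qquad k=r^{2-d-\alpha}\omega
\]
are harmonic in $\Gamma$. Extended by zero, $k$ is subharmonic in $\R^d\setminus\{0\}$.

The exponent $1$ corresponds to a half-space, and the exponent $2$ to the cone $\{y_1>0,\ dy_1^2>|y|^2\}$. So $\Gamma$ lies strictly between them. For small $\kappa>0$, the polynomial $v=(d+\kappa)y_1^2-|y|^2$ is therefore negative on $\partial\Gamma\setminus\{0\}$, while $\Delta v=2\kappa$. Define $u_0=0$ outside $\Gamma$, and in $\Gamma$ put
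\[
u_0=\int_0^1(h+sv)^+ds=
\begin{cases}h+v/2,&h+v\geqslant0,\\ h^2/(2|v|),&h+v<0.\end{cases}
\]
Then $u_0$ is positive in $\Gamma$, locally Lipschitz in $\R^d$, and locally $C^{1,1}$ away from $0$. In the first region $\Delta u_0=\kappa$. In the second, with $s=h/|v|\in(0,1)$,
\[
\Delta u_0=\kappa s^2+\frac{|\nabla h+s\nabla v|^2}{|v|} .
\]
There $\omega\leqslant Cr^{2-\alpha}$, so for small $r$ the direction of $y$ is close to $\partial\Gamma$, and $|v|\asymp r^2$. By Hopf's lemma $|\nabla h|\asymp r^{\alpha-1}$, while $|\nabla v|\leqslant Cr$. Hence, for small $r_0$, the set $G=\Gamma\cap B_{r_0}$ is contained in $Y$ and
\[
\kappa\leqslant\Delta u_0\leqslant Cr^{2\alpha-4}\quad\text{a.e. in }G .
\]
Since $u_0$ is Lipschitz near $0$ and $d\geqslant2$, its distributional Laplacian has no singular part at $0$.

Let $\chi$ be smooth, equal to $1$ on $B_{r_0/2}$, positive in $B_{r_0}$ and zero elsewhere. Let $\bar\mu$ be the uniform probability on $S=Y\setminus\overline{\Gamma\cap B_{r_0/2}}$, and set
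\[
u=\delta\chi u_0,\qquad \nu=\bar\mu+\Delta u .
\]
The function $\Delta(\chi u_0)$ is bounded on $S$. So for small $\delta>0$, $\nu$ is a probability on $Y$ whose density is in $L^p$ and bounded away from zero. By Lemma \ref{embed}, $\bar\mu\sh\nu$.

\textbf{2}. Both $u$ and $\nabla u$ vanish on $\partial G\setminus\{0\}$. Green's formula gives
\[
\int_{G\setminus B_r}k\,\Delta u=-\int_{\Gamma\cap\partial B_r}(k\,\partial_ru-u\,\partial_rk).
\]
As $r\to0$, we have $r^{-\alpha}u\to\delta\omega$ and $r^{1-\alpha}\partial_ru\to\delta\alpha\omega$, boundedly on the cap. Since $k\Delta u\geqslant0$ near $0$, it is integrable, and
\begin{equation}\label{defect}
\int k\,d(\nu-\bar\mu)=-\delta(2\alpha+d-2)\int\omega^2<0 .
\end{equation}

\textbf{3}. Away from $0$, $k$ is the positive part of a smooth function. Consequently
\[
k(y')\geqslant k(y)+\nabla k(y)\cdot(y'-y)-C|y'-y|^2
\qquad(y\in S\setminus\partial\Gamma,\ y'\in Y).
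\]
Indeed, this is trivial for $y\notin\overline\Gamma$. Otherwise $|y|\geqslant r_0/2$, and we use Taylor's formula if $|y'-y|\leqslant r_0/4$, and $k\geqslant0$ if not.

Put $\psi_\circ=\varepsilon k$ with $\varepsilon>0$ small. For the same $y,y'$,
\[
\phi_\circ(y')\geqslant\phi_\circ(y)+\nabla\phi_\circ(y)\cdot(y'-y)+\tfrac14|y'-y|^2 .
\]
So on $S\setminus\partial\Gamma$ the map $\nabla\phi_\circ$ is bounded and has a $2$-Lipschitz inverse. Hence $\mu=(\nabla\phi_\circ)_\#\bar\mu$ has a bounded compactly supported density. Moreover $R_{\psi_\circ}=0$ on the graph of this map, so $\pi=(\nabla\phi_\circ,\mathrm{id})_\#\bar\mu$ is optimal and
\[
\T_2(\mu,\bar\mu)=\int Q_2\psi_\circ\,d\mu-\int\psi_\circ\,d\bar\mu .
\]

For $t>0$, $k_t=k(\cdot+te_1)$ is bounded, continuous and subharmonic in $Y$, and harmonic near $\overline G$. For $\eta\sh\nu$ we get $\int k_t\,d\eta\leqslant\int k_t\,d\nu=\int k_t\,d\bar\mu$. Since $0\leqslant k_t\leqslant Cr^{2-d-\alpha}\in L^1(Y)$, Fatou's lemma and dominated convergence give $\int k\,d\eta\leqslant\int k\,d\bar\mu$. Therefore
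\[
\T_2(\mu,\eta)\geqslant\int Q_2\psi_\circ\,d\mu-\int\psi_\circ\,d\eta\geqslant\T_2(\mu,\bar\mu).
\]
Thus $\bar\mu$ is a backward projection of $\mu$.

\textbf{4}. Let $\psi_n\to\psi$ be as in the statement. Given $s>0$, take a smooth convex $F$ with $0\leqslant F'\leqslant1$ which vanishes exactly on $(-\infty,s]$. Then $w=F(u)$ is $C^{1,1}$ with compact support in $G$, and $0\leqslant w\leqslant u$. Furthermore
\[
\eta:=\bar\mu+\Delta w\geqslant(1-F'(u))\bar\mu+F'(u)\nu\geqslant0 .
\]
By Lemma \ref{embed}, $\eta\sh\nu$. Admissibility and \eqref{bgap} give
\[
0\leqslant\int\psi_n\Delta w=\int\psi_n\,d(\eta-\bar\mu)\leqslant\int\psi_n\,d(\nu-\bar\mu)\to0 .
\]
So $\Delta\psi=0$ in $\{u>s\}$ for every $s$, and $\psi$ is harmonic in $G$.

By \eqref{bgap} we also have $\int R_{\psi_n}d\pi\to0$. Passing to an almost everywhere convergent subsequence, we see that almost every $y\in S$ minimizes $y'\mapsto\phi(y')-\nabla\phi_\circ(y)\cdot y'$. Hence $\nabla\psi=\nabla\psi_\circ$ on the nonempty open set $S\cap G$. By analyticity, $\psi-\psi_\circ$ is constant in $G$. Since $\nu-\bar\mu$ is carried by $G$, the asserted inequality follows from \eqref{defect}. Applied to a constant sequence, it excludes an admissible maximizer.
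\end{proof}

\subsection{Forward projection}

For $\Phi\in\LL$, with $\Phi^*$ now the Legendre transform over $\R^d$, let
\[
J_{\mu,\nu}(\Phi)=\int\Phi\,d\mu+\int\Phi^*d\nu\in(-\infty,\infty].
\]
The function $\psi=|x|^2-2\Phi$ is subharmonic, and $\sup_x\{\psi(x)-|x-y|^2\}=2\Phi^*(y)-|y|^2$. So its forward dual value in the sense of \cite{KR} is $m_2(\mu)+m_2(\nu)-2J_{\mu,\nu}(\Phi)$. For $\mu\sh\eta$ and $\pi\in\Pi(\eta,\nu)$ we have
\begin{multline}\label{fgap}
\int|x-y|^2d\pi-\big[m_2(\mu)+m_2(\nu)-2J_{\mu,\nu}(\Phi)\big]\\
=2\int\big(\Phi(x)+\Phi^*(y)-x\cdot y\big)d\pi+\int\psi\,d(\eta-\mu).
\end{multline}
Both terms on the right are nonnegative. The first vanishes exactly when $y=\nabla\Phi(x)$ for $\pi$-almost every $(x,y)$.

\begin{theorem}\label{fdual}
For all $\mu,\nu\in P_2$,
\[
\T^f=m_2(\mu)+m_2(\nu)-2\min_{\Phi\in\LL}J_{\mu,\nu}(\Phi),
\]
and the minimum is attained in $\LL_{K_\nu}$.
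\end{theorem}

\begin{proof}
By \eqref{fgap}, it suffices to find $\Phi\in\LL_{K_\nu}$ with $J_{\mu,\nu}(\Phi)\leqslant V(\nu)$, where
\[
V(\nu)=\tfrac12\big(m_2(\mu)+m_2(\nu)-\T^f\big)
=\sup_{\substack{\mu\sh\eta\\ \pi\in\Pi(\eta,\nu)}}\Big\{\int x\cdot y\,d\pi-\tfrac12\big(m_2(\eta)-m_2(\mu)\big)\Big\}.
\]
The second expression shows that $V$ is concave under mixtures. The first shows that it is finite and $\mathcal W_2$-continuous, since $(\T^f)^{1/2}$ is the distance from $\nu$ to a fixed set.

\textbf{1}. Let $\nu=\sum p_i\delta_{y_i}$ be finitely supported, with all $p_i>0$. As a function of the weights, $V$ has a supergradient $(\lambda_i)$ at $(p_i)$. Put $g(x)=\max_i\{x\cdot y_i-\lambda_i\}$. Coupling each $x$ with a maximizing $y_i$ gives
\begin{equation}\label{lagrange}
\int g\,d\eta-\tfrac12\big(m_2(\eta)-m_2(\mu)\big)\leqslant V(\nu)-\sum p_i\lambda_i
\qquad\text{whenever }\mu\sh\eta .
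\end{equation}
Define
\[
\Phi=\sup_\theta f_\theta,\qquad f_\theta(x)=\E_0\big[g(x+W_\theta)-\tfrac d2\theta\big],
\]
where $\theta$ runs over the integrable stopping times of Wiener space. With $L=\max|y_i|$,
\begin{equation}\label{ftheta}
f_\theta\leqslant g+L(d\,\E_0\theta)^{1/2}-\tfrac d2\E_0\theta .
\end{equation}
So $g\leqslant\Phi\leqslant g+L^2/2$. Each $f_\theta$ is convex and satisfies $f_\theta(x+z)\leqslant f_\theta(x)+\max_iz\cdot y_i$. Hence $\Phi$ is convex, and its subgradients lie in $K_\nu$.

All the $f_\theta$ are $L$-Lipschitz. Given $\varepsilon>0$, we can therefore choose $\theta_x$, constant in $x$ on each cube of a fine grid, such that $f_{\theta_x}(x)\geqslant\Phi(x)-\varepsilon$ for all $x$. By \eqref{ftheta}, $\E_0\theta_x$ is bounded in $x$. Waiting for a time $t$, then using this rule, and letting $\varepsilon\to0$, we obtain
\[
\Phi(x)\geqslant\E_0\Phi(x+W_t)-\tfrac d2t .
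\]
Dividing by $t$ and letting $t\to0$ gives $\Delta\Phi\leqslant d$. So $\Phi\in\LL_{K_\nu}$.

Now use the rule at time zero with initial law $\mu$. Then \eqref{lagrange} gives $\int\Phi\,d\mu\leqslant V(\nu)-\sum p_i\lambda_i$. Since $\Phi\geqslant g$, we have $\Phi^*(y_i)\leqslant\lambda_i$. Thus $J_{\mu,\nu}(\Phi)\leqslant V(\nu)$.

\textbf{2}. In general, let $\nu_n\to\nu$ in $\mathcal W_2$, with $\nu_n$ finitely supported in $K_\nu$. Let $\Phi_n$ be given by step 1, normalized by $\Phi_n(0)=0$, and let $\bar\nu_n$ be a forward projection of $\nu_n$. By \eqref{fgap}, $(\nabla\Phi_n)_\#\bar\nu_n=\nu_n$. Hence
\[
|\nabla\Phi_n(0)|\leqslant m_2(\nu_n)^{1/2}+d\,m_2(\bar\nu_n)^{1/2}.
\]
This is bounded, because $\mathcal W_2(\bar\nu_n,\nu_n)\leqslant\mathcal W_2(\mu,\nu_n)$. So a subsequence converges in $C^1_{\rm loc}$ to some $\Phi\in\LL_{K_\nu}$, and $\int\Phi_nd\mu\to\int\Phi\,d\mu$.

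We have $\Phi_n^*\geqslant0$, and $\liminf\Phi_n^*(y_n)\geqslant\Phi^*(y)$ whenever $y_n\to y$. Skorokhod's representation and Fatou's lemma give $J_{\mu,\nu}(\Phi)\leqslant\liminf V(\nu_n)=V(\nu)$.
\end{proof}

\section{Characterization of the projections}

\subsection{Backward projection}

The limit function of Lemma \ref{limit} need not be admissible. It is nevertheless always a Kantorovich potential between $\mu$ and its projection.

\begin{theorem}\label{contraction}
Let $\mu,\nu\in P_2$, assume \eqref{H}, and let $\psi$ be given by Lemma \ref{limit}, so that $\Delta\phi\geqslant d$ in $Y$. For every backward projection $\bar\mu$ and every optimal $\pi\in\Pi(\mu,\bar\mu)$,
\[
\phi^*(x)+\phi(y)=x\cdot y\qquad\pi\text{-a.e.}
\]
If $\mu$ is absolutely continuous, then $\bar\mu=(\nabla\phi^*)_\#\mu$.
\end{theorem}

\begin{proof}
\textbf{1}. The measure $\bar\mu$ may be singular, so we first show that $\psi_n\to\psi$ in $L^1(\bar\mu|_L)$ for each compact $L\subset Y$. Let $(W,\tau)$ embed $(\bar\mu,\nu)$. Fix $0<r<\operatorname{dist}(L,Y^c)$, let $\xi$ be independent and uniform on $(0,r)$, and put $\theta=\tau\wedge\zeta_\xi$.

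Both $W_\tau$ and $W_{\zeta_\xi}$ have absolutely continuous laws, hence so does $W_\theta$. On $F=\{W_0\in L\}$ we thus have $\psi_n(W_\theta)\to\psi(W_\theta)$ almost surely and boundedly. By Lemma \ref{maxseq}(ii),
\[
\lim\int_L\psi_n\,d\bar\mu=\E[1_F\psi(W_\theta)]\geqslant\int_L\psi\,d\bar\mu .
\]
The inequality holds because, near the closed $r$-neighborhood of $L$, $\psi$ is a decreasing limit of smooth subharmonic functions. On the other hand $(\psi_n-\psi)^+\to0$ boundedly on $L$. This proves the convergence.

\textbf{2}. Along a subsequence, $\phi_n(y)\to\phi(y)$ and $R_{\psi_n}(x,y)\to0$ for $\pi$-almost every $(x,y)$. Since $\phi^*\leqslant\liminf\phi_n^*$, we get $R_\psi(x,y)=0$, and so $y\in\partial\phi^*(x)$. If $\mu$ is absolutely continuous, the convex function $\phi^*\in L^1(\mu)$ is differentiable $\mu$-almost everywhere.
\end{proof}

\begin{theorem}\label{vertex}
Let $\mu,\nu\in P_2$ and assume \eqref{H}. The following are equivalent.

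(i) $\nu$ is a backward projection of $\mu$.

(ii) $\mu=(\nabla\phi)_\#\nu$ for a convex $\phi:Y\to\R$ with $\Delta\phi\geqslant d$.
\end{theorem}

\begin{proof}
Assume (i). The function $\phi$ of Theorem \ref{contraction} has a supporting affine function at $\nu$-almost every point. So it agrees almost everywhere in $Y$ with the convex function $\phi^{**}$, which satisfies (ii).

Assume (ii), and put $\psi=2\phi-|y|^2$. For $y_0\in Y$ we have $\phi(y)\leqslant\phi(y_0)+\nabla\phi(y)\cdot(y-y_0)$, so $\phi\in L^1(\nu)$. Let $(W,\tau)$ embed $(\eta,\nu)$. Let $\theta_j$ be the minimum of $\tau$ and the exit time from $Y_j$, where the open sets $Y_j\Subset Y$ increase to $Y$. By Remark \ref{inside}, $\theta_j\uparrow\tau$. Subharmonicity of $\psi$ and then the conditional Jensen inequality for $\phi$ give
\[
\int\psi\,d\eta\leqslant\E\psi(W_{\theta_j})\leqslant2\E\phi(W_\tau)-\E|W_{\theta_j}|^2\longrightarrow\int\psi\,d\nu .
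\]
So $\psi$ is admissible, and $\T^b\geqslant\D(\psi)=\int|\nabla\phi(y)-y|^2d\nu\geqslant\T_2(\mu,\nu)$.
\end{proof}

The inequality $\Delta\phi\geqslant d$ gives no bound on the Jacobian. Where the Brownian motion actually moves, however, the opposite inequality holds. This needs no assumption on $\nu$.

\begin{theorem}\label{volume}
Let $\mu=f\,dx$ and $\nu$ belong to $P_2$. Let $\bar\mu$ be the backward projection and $T$ the optimal map from $\mu$ to $\bar\mu$. There is a Borel set $E$ such that $\bar\mu|_{E^c}\leqslant\nu$, and $\bar\mu|_E$ has a density $\bar f$ with
\[
\bar f(T(x))\leqslant f(x)\qquad\text{for $\mu$-a.e. }x\in T^{-1}(E).
\]
\end{theorem}

\begin{proof}
The projection is unique by the usual argument \cite[Section 4.3]{KR}: the average of two minimizing plans is again minimizing, hence induced by a map.

\textbf{1}. Apply Lemma \ref{maxseq} with $Y=\R^d$. The interior $\Omega$ of $K_\mu$ has full $\mu$-measure. By Lemma \ref{bary} and Jensen's inequality, $\phi_n^*$ is pointwise bounded in $\Omega$. So a subsequence converges there to a convex function $\Psi$. Put
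\[
\Phi(y)=\sup_{x\in\Omega}\{x\cdot y-\Psi(x)\},\qquad R(x,y)=\Psi(x)+\Phi(y)-x\cdot y .
\]
Then $0\leqslant R\leqslant\liminf R_{\psi_n}$ on $\Omega\times\R^d$. In particular $R=0$ almost everywhere for the optimal plan $\pi$.

\textbf{2}. Let $(W,\tau)$ embed $(\bar\mu,\nu)$, and let
\[
E=\{y:\PP(\tau>0\mid W_0=y)>0\}.
\]
Paths starting outside $E$ do not move, so $\bar\mu|_{E^c}\leqslant\nu$. Let $X$ be a function of $W_0$ and an independent random variable such that $(X,W_0)\sim\pi$. For $\theta=\tau\wedge\zeta_r$ and $F\in\F_0$,
\[
\E[1_FR_{\psi_n}(X,W_\theta)]=\E\Big[1_F\Big(R_{\psi_n}(X,W_0)+\frac{\psi_n(W_\theta)-\psi_n(W_0)}2+\frac{|W_\theta-W_0|^2}2\Big)\Big].
\]
Lemma \ref{maxseq}(ii) and Fatou's lemma yield $\E[R(X,W_\theta)\mid\F_0]\leqslant r^2/2$.

Condition on $X=x$, $W_0=y$ and $\tau>0$. Since $\{\tau>0\}\in\F_0$, the point $W_{\zeta_r}$ remains uniform on $\partial B_r(y)$. The conditional probability $\delta_r$ of $\{\tau<\zeta_r\}$ tends to zero with $r$. Hence, for $\pi$-almost every $(x,y)$ with $y\in E$, all rational $r>0$ and all $M>0$,
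\begin{equation}\label{sphere}
\fint_{\partial B_r(y)}\min\{r^{-2}R(x,\cdot),M\}\leqslant\tfrac12+M\delta_r .
\end{equation}

\textbf{3}. Fix such a pair, with $R(x,y)=0$. Take $M$ large, depending only on $d$. For small rational $r$, \eqref{sphere} shows that the closed convex set $\{R(x,\cdot)\leqslant Mr^2\}$ meets every cap $\{y'\in\partial B_r(y):e\cdot(y'-y)>r/2\}$ with $|e|=1$. So it contains $B_{r/2}(y)$. Therefore
\begin{equation}\label{quad}
0\leqslant\Phi(y')-\Phi(y)-x\cdot(y'-y)\leqslant4M|y'-y|^2\qquad\text{for $y'$ near }y .
\end{equation}
In particular $x=\nabla\Phi(y)$. Now use \eqref{sphere} with $4M$ in place of $M$, so that the truncation has no effect. If $\Phi$ is twice differentiable at $y$ in the sense of Alexandrov, we obtain $\Delta\Phi(y)\leqslant d$, and hence $\det D^2\Phi(y)\leqslant1$.

Remove a $\bar\mu$-null set from $E$ so that these conclusions hold at every $y\in E$. By convexity and \eqref{quad}, $|p-\nabla\Phi(y)|\leqslant C|y'-y|$ for $p\in\partial\Phi(y')$ and $y'$ near $y$. So $E$ is a countable union of Borel sets on which $\nabla\Phi$ is Lipschitz. For compact $L\subset E$, the area formula and Alexandrov's theorem give
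\[
\bar\mu(L)\leqslant\mu(\nabla\Phi(L))\leqslant\int_Lf(\nabla\Phi)\det D^2\Phi\,dy\leqslant\int_Lf(\nabla\Phi)\,dy .
\]
Since $\nabla\Phi(T(x))=x$ for $\mu$-almost every $x\in T^{-1}(E)$, the theorem follows.
\end{proof}

\subsection{Forward projection}

Given $\Phi\in\LL$, let $\psi=|x|^2-2\Phi$. Fix a Borel version $q:\R^d\to[0,d]$ of $d-\Delta\Phi=\frac12\Delta\psi$, and put
\[
A_t=\int_0^tq(W_s)\,ds .
\]
The next lemma differentiates a saturated submartingale inequality with respect to translations. Compare \cite[Lemma 3.1]{Go} for the convex order.

\begin{lemma}\label{ito}
For every embedding $(W,\tau)$, the process $\psi(W_{t\wedge\tau})-A_{t\wedge\tau}$ is a uniformly integrable martingale. If $A_\tau=0$ almost surely, then so is $\nabla\Phi(W_{t\wedge\tau})$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to mollifications of $\psi$. Their Laplacians converge boundedly almost everywhere, and $W_s$ has a density for $s>0$. So $\psi(W_t)-A_t$ is a martingale. Up to time $\tau$ it is dominated by $C(1+\tau+\sup_{t\leqslant\tau}|W_t|^2)$.

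Suppose that $A_\tau=0$, and let $F\in\F_t$. The function
\[
z\longmapsto\E\big[1_F\big(\psi(W_\tau+z)-\psi(W_{t\wedge\tau}+z)\big)\big]
\]
is nonnegative by subharmonicity, and it vanishes at $z=0$. So its gradient vanishes there. Since $\nabla\psi=2x-2\nabla\Phi$, this is the second assertion.
\end{proof}

\begin{theorem}\label{fchar}
Let $\mu,\nu\in P_2$, and let $\Phi$ minimize $J_{\mu,\nu}$ over $\LL$.

(i) A measure $\eta\in P_2$ is a forward projection if and only if
\begin{equation}\label{slack}
\mu\sh\eta,\qquad\int\psi\,d\eta=\int\psi\,d\mu,\qquad(\nabla\Phi)_\#\eta=\nu .
\end{equation}
Moreover, \eqref{slack} for any one function in $\LL$ implies that $\eta$ is a forward projection.

(ii) If $\bar\nu$ is a forward projection and $(W,\tau)$ embeds $(\mu,\bar\nu)$, then $A_\tau=0$ and $\nabla\Phi(W_{t\wedge\tau})$ is a martingale.

(iii) If $\nu=\rho\,dy$, then $\bar\nu$ has a density bounded by $\rho\circ\nabla\Phi$.

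(iv) The measure $\mu$ is a forward projection if and only if $\nu=(\nabla\Psi)_\#\mu$ for some $\Psi\in\LL$. It is then the only one.
\end{theorem}

\begin{proof}
Item (i) follows from \eqref{fgap} and Theorem \ref{fdual}. Item (ii) follows from (i) and Lemma \ref{ito}. For (iii) and compact $L$, the area formula gives $\bar\nu(L)\leqslant\nu(\nabla\Phi(L))\leqslant\int_L\rho(\nabla\Phi)\det D^2\Phi$, and $\det D^2\Phi\leqslant1$.

The equivalence in (iv) is (i) with $\eta=\mu$. In that case the martingale in (ii) has the same initial and terminal law, so it is constant. Then $\Phi(W_\tau)-\Phi(W_0)=\nabla\Phi(W_0)\cdot(W_\tau-W_0)$, which has mean zero. Hence $0=\int\psi\,d(\bar\nu-\mu)=d\,\E\tau$, and $\bar\nu=\mu$.
\end{proof}

\section{Uniqueness of the forward projection}

\subsection{Rigidity}

For $\Phi\in\LL$ define
\[
\sigma=\inf\{t:A_t>0\},\qquad U=\{x:\PP_x(\sigma>0)=1\}.
\]
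The set $U$ is Borel. By Blumenthal's law, $\PP_x(\sigma=0)=1$ for $x\notin U$.

If $U$ were open, $D^2\Phi$ would be a nonnegative harmonic matrix there, and the strong maximum principle would apply, as in constant rank theorems \cite{CF}. In general $U$ is only finely open. Steps 1 and 2 below prove directly the form of the fine minimum principle \cite{Fu} that we need.

\begin{proposition}\label{rigid}
Let $\Phi\in\LL$ and $x_0\in U$. If $\nabla\Phi(x_0+e)=\nabla\Phi(x_0)$ for some $e\in\R^d$, then $e\cdot\nabla\Phi$ is constant on $\R^d$.
\end{proposition}

\begin{proof}
Put $D_z(x)=\Phi(x+z)-\Phi(x)-z\cdot\nabla\Phi(x)$. This function is continuous and nonnegative. It vanishes if and only if $\nabla\Phi(x+z)=\nabla\Phi(x)$.

\textbf{1}. Let $t>0$ and $\theta=t\wedge\sigma$, so that $A_\theta=0$. Lemma \ref{ito}, applied to $W$ and to $W+z$, gives
\[
\E_xD_z(W_\theta)+\frac12\,\E_x\int_0^\theta q(W_s+z)\,ds=D_z(x).
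\]
If $D_z(x)=0$, both terms on the left vanish. We conclude that
\begin{align}
D_z(x)=0&\ \Longrightarrow\ D_z(W_t)=0\quad\PP_x\text{-a.s. on }\{A_t=0\},\label{absorb}\\
D_z(x)=0,\ x\in U&\ \Longrightarrow\ x+z\in U .\label{fibre}
\end{align}

\textbf{2}. We prove the complement of \eqref{absorb}:
\begin{equation}\label{repel}
D_z(x)>0\ \Longrightarrow\ D_z(W_t)>0\quad\PP_x\text{-a.s. on }\{A_t=0\}.
\end{equation}
The measure $\int\PP_x\,dx$ and the event $\{A_t=0\}$ are invariant under time reversal on $[0,t]$. So \eqref{absorb} implies that, for each $t>0$,
\[
\PP_x\big(A_t=0,\ D_z(W_0)>0,\ D_z(W_t)=0\big)=0\qquad\text{for a.e. }x .
\]
Now let $x$ be any point with $D_z(x)>0$, and let $0<s<t$. Since $W_s$ has a density, the Markov property at time $s$ gives
\[
\PP_x\big(A_t=0,\ D_z(W_t)=0\big)\leqslant\PP_x\big(D_z(W_s)=0\big).
\]
The right side tends to zero with $s$, by continuity of $D_z$. This proves \eqref{repel}.

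\textbf{3}. Define the Borel function
\[
\ell(x)=\sup\{s\geqslant0:D_{se}(x)=0\}\in[0,\infty].
\]
The map $s\mapsto D_{se}(x)$ is nondecreasing on $[0,\infty)$. Applying \eqref{absorb} and \eqref{repel} with $z=se$ for all rational $s>0$, we get $\ell(W_t)=\ell(x)$, $\PP_x$-almost surely on $\{A_t=0\}$. For $x\in U$ this event has positive probability when $t$ is small. Hence the level set $\{\ell=\ell(x)\}$ has positive Lebesgue measure. It follows that $\ell$ takes only countably many values on $U$.

By hypothesis $\ell(x_0)\geqslant1$. For $0\leqslant s\leqslant1$, \eqref{fibre} gives $x_0+se\in U$, and clearly $\ell(x_0+se)=\ell(x_0)-s$. Countability forces $\ell(x_0)=\infty$.

By monotonicity of $\nabla\Phi$, for all $x\in\R^d$ and $s>0$,
\[
(\nabla\Phi(x)-\nabla\Phi(x_0))\cdot(x-x_0-se)\geqslant0 .
\]
Letting $s\to\infty$ gives $e\cdot\nabla\Phi(x)\leqslant e\cdot\nabla\Phi(x_0)$. The same argument at $x_0+e\in U$, with direction $-e$, gives the reverse inequality.
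\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{main3}, (2) implies (1)]
Write $K=K_\nu$. Fix $\mu$, and let $\Phi\in\LL_K$ be given by Theorem \ref{fdual}. Let $\bar\nu$ be any forward projection, so that $(\nabla\Phi)_\#\bar\nu=\nu$.

\textbf{1}. We show that $\bar\nu|_U$ is determined by $\Phi$ and $\nu$. If $\dim K=0$, then $\Phi$ is affine and $U$ is empty.

If $\dim K=d$, then $e\cdot\nabla\Phi$ is nonconstant for every $e\ne0$. By Proposition \ref{rigid}, $(\nabla\Phi)^{-1}(\nabla\Phi(x))=\{x\}$ for each $x\in U$. So $\bar\nu(L)=\nu(\nabla\Phi(L))$ for every compact $L\subset U$.

Suppose finally that $\nu(\ri K)=0$. We claim that $\nabla\Phi(U)\subset\ri K$, which gives $\bar\nu(U)=0$. Otherwise there are $x\in U$ and $e$ such that $y\mapsto e\cdot y$ is nonconstant on $K$ and is maximal over $K$ at $\nabla\Phi(x)$. Since $\nabla\Phi$ takes values in $K$, we have $D_e(x)=0$. By Proposition \ref{rigid}, $e\cdot\nabla\Phi$ is constant. Then $e\cdot y$ is constant on the support of $\nu$, and so on $K$, a contradiction.

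\textbf{2}. Let $H(x,\cdot)=\PP_x(W_\sigma\in\cdot\,,\ \sigma<\infty)$. For $x\notin U$ this is $\delta_x$. In an embedding of $(\mu,\bar\nu)$ we have $A_\tau=0$. So $\tau\leqslant\sigma$, and $\sigma-\tau$ is the time $\sigma$ of the path $W_{\tau+\cdot}$. The strong Markov property gives $\mu H=\bar\nu H$, that is,
\[
\bar\nu|_{U^c}=\mu H-(\bar\nu|_U)H .
\]
Thus $\bar\nu|_{U^c}$ is determined as well.
\end{proof}

For the converse we need a starting measure from which the martingale $\nabla\Phi(W)$ joins two prescribed laws. The minimization in step 2 is modeled on the dual construction of Bass martingales \cite{BBST}.

\begin{proof}[Proof of Theorem \ref{main3}, (1) implies (2)]
Suppose that $K=K_\nu$ satisfies $1\leqslant\dim K<d$ and $\nu(\ri K)>0$. We construct $\mu$ with two forward projections. Let $m\in\ri K$ be the barycenter of $\nu$.

\textbf{1}. Choose a compact $L\subset\ri K$ with $\nu(L)>0$, and put $\nu_1=\nu|_L/\nu(L)$. Choose finitely many $y_i\in\ri K$ whose convex hull $S$ is a neighborhood of $L$ in the affine hull of $K$. For small $c>0$ we have $(y-cm)/(1-c)\in S$ for all $y\in L$. Averaging barycentric coordinates, we find weights $\lambda_i\geqslant0$ with sum $1$ such that, for all convex $f$,
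\[
\int f\,d\nu_1\leqslant cf(m)+(1-c)\sum\lambda_if(y_i).
\]
By Lemma \ref{bary}, each $y_i$ is the barycenter of a $\nu$-dominated measure $\nu^i$. Put $\nu_2=c\nu+(1-c)\sum\lambda_i\nu^i$. Then $c\nu\leqslant\nu_2\leqslant C\nu$. For every lower semicontinuous convex $f\in L^1(\nu)$, Jensen's inequality gives
\begin{equation}\label{coercive}
\int f\,d(\nu_2-\nu_1)\geqslant c\Big(\int f\,d\nu-f(m)\Big).
\end{equation}
Linear $f$ show that $\nu_1$ and $\nu_2$ have the same barycenter. The choice $f=|y|^2$ shows that $\nu_1\ne\nu_2$.

\textbf{2}. We minimize
\[
I(\Phi)=\int\Phi^*d(\nu_2-\nu_1)\quad\text{over }\Phi\in\LL_K\text{ with }\Phi^*\in L^1(\nu).
\]
This class is nonempty by Theorem \ref{fdual}. For its members, $\Phi^*$ is finite on $\ri K$ and infinite outside $K$. So $\Phi^*$ has a subgradient at $m$, and $m$ is a value of $\nabla\Phi$. The functional $I$ is unchanged by translating $\Phi$ or adding a constant. We may therefore take a minimizing sequence with $\Phi_n(0)=0$ and $\nabla\Phi_n(0)=m$, converging in $C^1_{\rm loc}$ to some $\Phi\in\LL_K$.

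Now $\Phi_n^*\geqslant0=\Phi_n^*(m)$. By \eqref{coercive}, $\int\Phi_n^*d\nu$ is bounded. Hence so is $\Phi_n^*(y_i)\leqslant\int\Phi_n^*d\nu^i$, and $\Phi_n^*$ is uniformly bounded on $S$. So there is $R$ such that each $\Phi_n^*$ has a subgradient in $\overline B_R$ at each point of $L$. In other words $L\subset\nabla\Phi_n(\overline B_R)$. It follows that $L\subset\nabla\Phi(\overline B_R)$, and that $\Phi_n^*\to\Phi^*$ uniformly on $L$. Since $\Phi^*\leqslant\liminf\Phi_n^*$ everywhere, Fatou's lemma shows that $\Phi$ is a minimizer.

\textbf{3}. By measurable selection there is a probability $\beta$ on $\overline B_R$ with $(\nabla\Phi)_\#\beta=\nu_1$. For $\Psi\in\LL_K$ with $\Psi^*\in L^1(\nu)$, Young's inequality gives
\[
J_{\beta,\nu_2}(\Psi)=J_{\beta,\nu_1}(\Psi)+I(\Psi)\geqslant\int x\cdot\nabla\Phi\,d\beta+I(\Phi)=J_{\beta,\nu_2}(\Phi).
\]
Since $K_{\nu_2}=K$, Theorem \ref{fdual} shows that $\Phi$ minimizes $J_{\beta,\nu_2}$ over $\LL$. By Theorem \ref{fchar} there is $\gamma\in P_2$ with
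\[
\beta\sh\gamma,\qquad\int\psi\,d\gamma=\int\psi\,d\beta,\qquad(\nabla\Phi)_\#\gamma=\nu_2 .
\]
In particular $\gamma\ne\beta$.

\textbf{4}. For small $\varepsilon>0$ we can write $\nu-\varepsilon(\nu_1+\nu_2)=g\nu_2$ with $g$ bounded and nonnegative. Let $\kappa=(g\circ\nabla\Phi)\gamma$. Choose $a\ne0$ orthogonal to $K-K$, and let a superscript $a$ denote translation by $a$. Set
\[
\mu=\kappa+\varepsilon\beta+\varepsilon\beta^a,\qquad
\eta_1=\kappa+\varepsilon\gamma+\varepsilon\beta^a,\qquad
\eta_2=\kappa+\varepsilon\beta+\varepsilon\gamma^a .
\]
Since $a\cdot\nabla\Phi$ is constant, $\nabla\Phi(\cdot+a)=\nabla\Phi$ and $\psi(\cdot+a)-\psi$ is affine. So $\eta_1$ and $\eta_2$ both satisfy \eqref{slack}, and both are forward projections of $\nu$. They differ, because the nonzero finite signed measure $\gamma-\beta$ cannot be invariant under translation by $a$.
\end{proof}

As in the convex order \cite{AJ}, uniqueness implies stability.

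\begin{corollary}\label{stable}
Let $\nu$ satisfy condition (2) of Theorem \ref{main3}, let $\mu\in P_2$, and let $\bar\nu$ be the forward projection.

(i) If $\mu_n\to\mu$ and $\nu_n\to\nu$ in $\mathcal W_2$, then any forward projections for $(\mu_n,\nu_n)$ converge to $\bar\nu$ in $\mathcal W_2$.

(ii) If $\mu$ has compact support, then any minimizers of the forward problem among measures carried by $\overline B_n$ converge to $\bar\nu$ in $\mathcal W_2$.
\end{corollary}

\begin{proof}
Let $(W,\tau)$ embed $(\mu,\bar\nu)$. In case (i), couple $X_n\sim\mu_n$ optimally with $W_0$ by an independent randomization, and use the law of $X_n+W_\tau-W_0$ as a competitor. In case (ii), stop $W$ also on leaving $B_n$. Either way, the upper limit of the minimal costs is at most $\T^f$.

The optimal plans $\pi_n$ thus have bounded second moments, and any weak limit $\pi$ solves the forward problem for $(\mu,\nu)$. So its first marginal is $\bar\nu$, and $\int|x-y|^2d\pi_n\to\int|x-y|^2d\pi$. Hence $|x-y|^2$ is uniformly integrable under $\pi_n$. So is $|y|^2$, and therefore so is $|x|^2$.
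\end{proof}

\section{Backward projection versus forward projection}

In the first three examples $d\geqslant2$. The first shows that Theorem \ref{contraction} fails if \eqref{H} is weakened to absolute continuity.

\begin{example}\label{cantor}
Let $\nu$ be uniform on $C^d$, where $C\subset[0,1]$ is a Cantor set of positive length. If $\eta\sh\nu$, the occupation measure $u$ of an embedding is carried by $[0,1]^d$ and satisfies $\frac12\Delta u=\nu-\eta$. Hence $u\in W^{1,1}$, and $u$ is nonnegative and superharmonic on the connected set $\R^d\setminus C^d$. So it vanishes there, and then almost everywhere, by absolute continuity on lines. Thus $\eta=\nu$, and $\nu$ is the backward projection of every $\mu$.

Let $\mu$ be the image of $\nu$ under $y\mapsto y/2$. A potential as in Theorem \ref{contraction} would satisfy $\nabla(\phi-|y|^2/4)=0$ almost everywhere on $C^d$. When the Laplacian of a function is a measure, its absolutely continuous part vanishes almost everywhere on each level set of the gradient \cite{APR}. This contradicts $\Delta\phi\geqslant d$.
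\end{example}

In convex order the two projection costs are equal, and the backward projection is always unique. Both facts fail here, the first as expected in \cite[Remark 8.6]{KR}.

\begin{example}
Let $\mu=\delta_0$ and $\nu=\frac12(\delta_{e_1}+\delta_{-e_1})$. As in Example \ref{cantor}, only $\nu$ is dominated by $\nu$, so $\T^b=1$. Take $\Phi\in\LL$ with $\nabla\Phi(x)=\max\{-1,\min\{d\,x_1,1\}\}e_1$. By \eqref{slack}, the forward projection is the law of Brownian motion on leaving the slab $\{|x_1|<1/d\}$. The mean exit time is $d^{-2}$, so
\[
\T^f=(1-1/d)^2+(d-1)/d^2=1-1/d .
\]
\end{example}

\begin{example}
Let $f$ be a real Schwartz function on $\R^{d-1}$ whose Fourier transform has compact support away from $0$, normalized by $\int f^\pm=1$. Let $\eta_\pm$ be the measures with densities $f^\pm$ on the hyperplane $\{y_d=0\}$. The function $w$ with partial Fourier transform $-\hat f(\xi)e^{-|\xi||y_d|}/(2|\xi|)$ is integrable, and $\Delta w=\eta_+-\eta_-$. Put
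\[
\nu=\eta_-+\Delta w^+=\eta_++\Delta w^- .
\]
Locally $w=p_+-p_-$ with $\Delta p_\pm=\eta_\pm$, so $\nu=\Delta\max\{p_+,p_-\}\geqslant0$. Testing with cutoffs of $1$ and $|y|^2$ shows that $\nu\in P_2$. By Lemma \ref{embed}, $\eta_\pm\sh\nu$.

The polynomial $h=|y|^2-d\,y_d^2$ is harmonic. So $m_2(\eta)\geqslant\int h\,d\eta=\int h\,d\nu$ for all $\eta\sh\nu$, with equality for $\eta_\pm$. Both are therefore backward projections of $\delta_0$.
\end{example}

Finally, Theorem \ref{main2} does not hold for the forward problem confined to a bounded set.

\begin{example}\label{wall}
Let $d=1$, $\mu=\delta_0$, and let $\nu$ be uniform on $[-2,2]$. The measure on $[-1,1]$ closest to $\nu$ is its image under the nearest point map. This image is centered, so it dominates $\mu$, and it is the confined forward projection. It has atoms at $\pm1$, so no map sends it to $\nu$.
\end{example}

\appendix
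\section{Brownian embeddings}

\begin{proof}[Proof of Lemma \ref{embed}]
\textbf{1}. Assume (a). Let $N$ denote convolution with the fundamental solution of $\frac12\Delta$. For $g\in C_c^\infty$ the function $Ng$ is Lipschitz. So $u(g)=\int Ng\,d(\eta-\mu)$ is a positive functional, that is, a Radon measure. Taking $g=\frac12\Delta f$ with $f\in C_c^\infty$ gives $\frac12\Delta u=\eta-\mu$.

If $0\leqslant g\leqslant1$, choose a Lipschitz convex $h$ with $0\leqslant h\leqslant|x|^2/d$, and with $h=|x|^2/d$ near the support of $g$. Then $h-Ng$ is subharmonic, so $u(g)\leqslant m_2(\eta)/d$. This proves (b).

\textbf{2}. Assume (b), with $u\ne0$. We stop the Brownian motion at a space-dependent rate, as in \cite{BL}. Convolving with a centered Gaussian of variance $\varepsilon$ gives smooth positive densities $u_\varepsilon,\mu_\varepsilon,\eta_\varepsilon$. Let $k=\eta_\varepsilon/u_\varepsilon$. Start $W$ with law $\mu_\varepsilon$, and let $\tau_\varepsilon$ be the time at which $\int_0^tk(W_s)ds$ reaches an independent standard exponential variable.

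By the Feynman--Kac formula, the occupation density up to $\tau_\varepsilon$ and the exit from $B_R$ solves
\[
-\tfrac12\Delta v_R+kv_R=\mu_\varepsilon\ \text{ in }B_R,\qquad v_R=0\ \text{ on }\partial B_R .
\]
The positive function $u_\varepsilon$ solves the same equation. By the maximum principle, $v=\lim v_R\leqslant u_\varepsilon$. Hence $\E\tau_\varepsilon\leqslant u(\R^d)$, and $W_{\tau_\varepsilon}$ has density $kv\leqslant\eta_\varepsilon$. Both are probability densities, so they are equal.

The laws of $(W,\tau_\varepsilon)$ on $C(\R_+,\R^d)\times\R_+$ are tight as $\varepsilon\to0$. Under a limit law, $W_0\sim\mu$, $W_\tau\sim\eta$ and $\E\tau<\infty$. For each $t$, the process $W_{t+\cdot}-W_t$ remains a Brownian motion independent of $(W_{\cdot\wedge t},\tau\wedge t)$. The usual augmentation of the filtration generated by these variables gives (c).

\textbf{3}. Assume (c). For $\psi$ as in (d), $\psi(W_{t\wedge\tau})$ is a local submartingale with an integrable bound. This gives (d), which contains (a).
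\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ} A. Alfonsi, J. Corbetta and B. Jourdain, \emph{Sampling of probability measures in the convex order by Wasserstein projection}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1706--1729.

\bibitem{AJ} A. Alfonsi and B. Jourdain, \emph{Wasserstein projections in the convex order: regularity and characterization in the quadratic Gaussian case}, Electron. J. Probab. 31 (2026), Paper No. 64.

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.

\bibitem{BBST} J. Backhoff-Veraguas, M. Beiglb\"ock, W. Schachermayer and B. Tschiderer, \emph{Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$}, arXiv:2306.11019.

\bibitem{BL} J. Bertoin and Y. Le Jan, \emph{Representation of measures by balayage from a regular recurrent point}, Ann. Probab. 20 (1992), 538--548.

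\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.

\bibitem{DS} G. De Philippis and Y. Shenfeld, \emph{Optimal transport maps, majorization, and log-subharmonic measures}, Ann. H. Lebesgue 8 (2025), 925--963.

\bibitem{Fu} B. Fuglede, \emph{Finely Harmonic Functions}, Lecture Notes in Math. 289, Springer, 1972.

\bibitem{GKL} N. Ghoussoub, Y.-H. Kim and T. Lim, \emph{Optimal Brownian stopping when the source and target are radially symmetric distributions}, SIAM J. Control Optim. 58 (2020); arXiv:1906.11635.

\bibitem{Go} N. Gozlan, \emph{Presenting a proof of Caffarelli's contraction theorem via convex-order projections}, arXiv:2612.13123.

\bibitem{GJ} N. Gozlan and N. Juillet, \emph{On a mixture of Brenier and Strassen theorems}, Proc. Lond. Math. Soc. 120 (2020), 434--463.

\bibitem{GLS} N. Gozlan, T. Le Gouic and P.-M. Samson, \emph{On the quadratic barycentric transport problem}, Calc. Var. Partial Differential Equations, to appear.

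\bibitem{GS} N. Gozlan and M. Sylvestre, \emph{Global regularity estimates for optimal transport via entropic regularisation}, arXiv:2501.11382.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KR} Y.-H. Kim and Y. Ruan, \emph{Backward and forward Wasserstein projections in stochastic order}, J. Funct. Anal. 286 (2024), Paper No. 110201. Statements and numbering refer to arXiv:2110.04822.

\bibitem{Pr} F. Pramenkovi\'c, \emph{Weak optimal transport: when is the dual potential convex?}, arXiv:2507.07200.

\bibitem{Ro} H. Rost, \emph{The stopping distributions of a Markov process}, Invent. Math. 14 (1971), 1--16.

\bibitem{Ru} Y. Ruan, \emph{Central limit theorem for Wasserstein projection: the case of convex order}, arXiv:2608.29565.

\bibitem{Sa} M. Sakai, \emph{Quadrature Domains}, Lecture Notes in Math. 934, Springer, 1982.

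\bibitem{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

\end{thebibliography}
\end{document}
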